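\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\tX}{\widetilde X}
\newcommand{\m}{\mathfrak m}
\newcommand{\Mg}{\cM^{H_1}_{gen}}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\mult}{mult}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The multiplicity formula for abelian covers]
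{A short proof of the multiplicity formula for abelian covers of
splice quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Okuma's theorem computes the multiplicity of an abelian cover of a
splice quotient from the resolution graph and the covering group.
We prove it by intersecting two curves on a resolution of the splice
quotient itself. The resulting formula holds on the minimal good
resolution with no further blowing-up. It also corrects one step of
the original construction, and for the universal abelian cover it
reduces to a minimum over pairs of ends of the graph.
\end{abstract}

\maketitle

\section{Introduction}

A normal complex surface singularity $(X,o)$ whose link is a rational
homology sphere has a universal abelian cover $(X^u,o)$, with finite
Galois group $H$. For the splice quotients of Neumann and Wahl
\cite{NW1}, the cover $X^u$ is defined by explicit equations in
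variables indexed by the ends of the resolution graph $\Gamma$, and
$H$ acts diagonally. Several analytic invariants of these
singularities are known to depend only on $\Gamma$, among them the
geometric genus (Okuma \cite{Opg}) and the multiplicity
(N\'emethi \cite{Nem}). Okuma \cite[Theorem 5.4]{O} extended the
second result to every abelian cover $X_1=X^u/H_1$: on a suitable
resolution of $X$ there is a rational cycle $Z$, determined by
$\Gamma$ and $H_1$, with
\begin{equation}\label{e:okuma}
 \mult(X_1,o)=-|H/H_1|\,Z\cdot Z .
\end{equation}

Both papers on the multiplicity go through a description of the
divisorial filtrations of $\cO_{X^u,o}$ by monomials. N\'emethi
obtains it from results of Braun \cite{B} and a formula of
Campillo--Delgado--Gusein-Zade type. Okuma obtains it by proving that
the associated graded rings are reduced complete intersections. He
then uses it to locate the base points of certain line bundles, blows
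them up, and passes to a resolution of $X_1$.

The purpose of this article is to prove the theorem without these
steps. The argument runs as follows. Put $d=|H/H_1|$. The maximal
ideal of $X_1$ is generated by monomials. Their $d$-th powers are
functions on $X$ and generate an ideal of multiplicity
$d\mult(X_1,o)$. On the minimal good resolution of $X$, all these
functions have divisors supported on one normal crossing divisor,
with coefficients read off from $\Gamma$. Intersecting two general
members of the ideal gives
$$
 \mult(X_1,o)=d\Bigl(-Z\cdot Z+2\sum_p a_p\Bigr),
$$
where $a_p$ is the area under a Newton polygon at the crossing point
$p$. Formula \eqref{e:okuma} is the case in which all the areas
vanish. The only facts we use about splice quotients are that the
coordinates of $X^u$ are eigenfunctions and cut out end curves
(Theorem~\ref{t:ECT}, which is also the starting point of \cite{O}).
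The splice diagram equations, the filtrations, the eigensheaves and
the resolution of the cover do not appear.

One point in the statement of \cite{O} has to be corrected. There
\eqref{e:okuma} is derived from the emptiness of a set $\cB$ of base
points, and \cite[Lemma 5.3]{O} asserts that blowing up each point of
$\cB$ once makes $\cB$ empty. For $x^3+y^4+z^{13}=0$ it does not, and
the recipe taken literally gives $2$ instead of $3$
(Example~\ref{ex:B}). We prove \eqref{e:okuma} whenever
$\cB=\emptyset$, which repeated blowing-up always achieves, and we
prove the determination by $\Gamma$ and $H_1$ without restriction.

The tools are classical. The intersection count is the usual one for
the maximal ideal cycle (\cite{Wag}, \cite{Reid}). Measuring a base
point by a Newton polygon goes back to Kouchnirenko \cite{K}; as far
as we recall, it is also the last step of N\'emethi's treatment of
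the case $X_1=X$. Monomial cycles, the GCD condition and the cycle
$Z$ are Okuma's. Our contribution is the observation that, after
taking $d$-th powers, these tools suffice for every abelian cover. As
a by-product we obtain a closed formula for $\mult(X^u,o)$
(Corollary~\ref{c:uac}), which appears to be new.

Section~\ref{s:ab} moves the problem from the cover to $X$, and
Section~\ref{s:np} contains the intersection count. Neither section
involves splice quotients, which are recalled in Section~\ref{s:sq}.
We deduce the main theorem in Section~\ref{s:mult} and close with two
examples.

\section{Abelian covers}\label{s:ab}

Throughout, the link of the normal surface singularity $(X,o)$ is a
rational homology sphere. We fix a good resolution
$\pi\colon\tX\to X$, viewed as a germ along its exceptional divisor
$E=\sum_{v\in\cV}E_v$. The weighted dual graph $\Gamma$ of $E$ is a
tree. We write $M_v(D)$ for the coefficient of $E_v$ in a
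$\Q$-divisor $D$, and define $\Q$-cycles $E_v^*$ by
$E_v^*\cdot E_w=-\delta_{vw}$. The Galois group of the universal
abelian covering $X^u\to X$ is
$$
 H=\Bigl(\sum_v\Z E_v^*\Bigr)\Big/\Bigl(\sum_v\Z E_v\Bigr),
$$
and the intersection form induces a $\Q/\Z$-valued pairing on $H$.

Fix a subgroup $H_1\subset H$. Let $X_1=X^u/H_1$, let $\m_1$ be the
maximal ideal of the normal ring $\cO_{X_1,o}$, and let $d=|H/H_1|$
be the degree of $X_1\to X$.

\begin{defn}
An {\itshape eigenfunction} is a nonzero $u\in\cO_{X^u,o}$ on which
$H$ acts by a character. Some power $u^n$ with $n\ge1$ lies in
$\cO_{X,o}$, and we put $\di(u)=\frac1n\di(u^n\circ\pi)$.
\end{defn}

Thus $\di(u)$ is an effective $\Q$-divisor on $\tX$, it is additive
in $u$, and $\di(u)\cdot E_v=0$ for all $v$. If $u\in\cO_{X_1,o}$,
we can take $n=d$.

Let $J$ be an ideal primary to the maximal ideal in the local ring
$R$ of a normal surface germ. We use three standard properties of its
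Hilbert--Samuel multiplicity $e(J)$; see
\cite[\S14 and Theorem 17.11]{Mat}.
\begin{itemize}
\item[(a)] We have $e(J^n)=n^2e(J)$, and the multiplicity of $J$ on a
 finite $R$-module of rank $r$ is $r\,e(J)$.
\item[(b)] If $J'\subset J$ is a reduction, that is,
 $J^{n+1}=J'J^n$ for some $n$, then $e(J')=e(J)$.
\item[(c)] If $f,g$ are general $\C$-linear combinations of a set of
 generators of $J$, then $e(J)=\dim_\C R/(f,g)$.
\end{itemize}

\begin{lem}\label{l:descent}
Suppose that eigenfunctions $u_1,\dots,u_m$ generate $\m_1$. Then the
ideal $J=(u_1^d,\dots,u_m^d)$ of $\cO_{X,o}$ vanishes only at $o$,
and $e(J)=d\mult(X_1,o)$.
\end{lem}

\begin{proof}
The first claim holds because $X_1\to X$ is surjective. A monomial of
degree $md$ in $u_1,\dots,u_m$ is divisible by some $u_k^d$, so
$(\m_1^d)^m=J(\m_1^d)^{m-1}$. Hence $J\cO_{X_1,o}$ is a reduction of
$\m_1^d$. Since $\cO_{X_1,o}$ has rank $d$ over $\cO_{X,o}$ and the
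same residue field, (a) and (b) give
$$
 d\,e(J)=e(J\cO_{X_1,o})=e(\m_1^d)=d^2\mult(X_1,o). \qedhere
$$
\end{proof}

\section{Newton polygons and the multiplicity}\label{s:np}

Let $\Delta\supset E$ be a simple normal crossing divisor on $\tX$,
and let $\cD$ be a nonempty finite set of effective $\Q$-divisors
supported on $\Delta$. Let $Z=\gcd\cD$ be their coefficientwise
minimum.

\begin{defn}
Let $p$ be a double point of $\Delta$. For $D\in\cD$, let
$\alpha_D,\beta_D$ be the coefficients in $D-Z$ of the two components
of $\Delta$ through $p$. The {\itshape Newton polygon} $N_p$ is the
convex hull of
$$
 \bigcup_{D\in\cD}\bigl((\alpha_D,\beta_D)+\R_{\ge0}^2\bigr).
$$
We write $a_p$ for the area of $\R_{\ge0}^2\setminus N_p$. It is
finite, because $N_p$ meets both axes.
\end{defn}

As in \cite{O}, the set $\cD$ satisfies the {\itshape GCD condition}
at a point if some $D\in\cD$ coincides with $Z$ near that point. This
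is automatic away from the double points of $\Delta$. At a double
point $p$ it says that $(0,0)\in N_p$, or equivalently that $a_p=0$.

We recall from \cite{K} (see also \cite{T}) that a monomial ideal of
finite colength in $\C\{s,t\}$ has multiplicity equal to twice the
area of the complement of its Newton polygon in $\R_{\ge0}^2$.

\begin{prop}\label{p:mult}
Suppose that eigenfunctions $u_1,\dots,u_m$ generate $\m_1$ and that
their divisors are supported on $\Delta$. Take
$\cD=\{\di(u_1),\dots,\di(u_m)\}$. Then $Z$ is supported on $E$, and
$$
 \mult(X_1,o)=d\Bigl(-Z\cdot Z+2\sum_p a_p\Bigr),
$$
where $p$ runs over the double points of $\Delta$.
\end{prop}

\begin{proof}
Let $J$ be the ideal of Lemma~\ref{l:descent}. It vanishes only at
$o$, so the integral divisor $Y=dZ$ is supported on $E$. We have
$J\cO_{\tX}=\cI\cdot\cO_{\tX}(-Y)$, where $\cI$ is generated by local
equations of the divisors $d(D-Z)$, $D\in\cD$. The zero set $S$ of
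$\cI$ consists of the double points with $a_p>0$. At such a point, in
coordinates adapted to $\Delta$, the ideal $\cI_p$ is monomial with
Newton polygon $dN_p$. Therefore $e(\cI_p)=2d^2a_p$.

Let $f,g$ be general linear combinations of the $u_k^d$, and write
$\di(f)=Y+F$ and $\di(g)=Y+G$. Then $F$ and $G$ are general members
of a linear system with base ideal $\cI$. So they contain no
component of $E$, and $G$ misses the finitely many points of
$(F\cap E)\setminus S$. Applying (c) to $\cI_p$ gives
$(F\cdot G)_p=e(\cI_p)$ for $p\in S$.

Applying (c) to $J$ gives $e(J)=\dim_\C\cO_{X,o}/(f,g)$. This is the
sum of the orders of $g$ on the normalized branches of $\{f=0\}$,
counted with their multiplicities \cite[Appendix A]{F}, so it equals
$F\cdot\di(g)$. Finally $F\cdot Y=-Y\cdot Y$, because
$\di(f)\cdot Y=0$. Hence
$$
 e(J)=F\cdot Y+F\cdot G=d^2\Bigl(-Z\cdot Z+2\sum_p a_p\Bigr),
$$
and Lemma~\ref{l:descent} finishes the proof.
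\end{proof}

\section{The splice quotients}\label{s:sq}

From now on $E$ is assumed to be reducible. (If the minimal good
resolution has a single exceptional curve, then $X$ is the cone over
a rational normal curve, and we use the blowing-up of that resolution
at one point in its place.) An {\itshape end} is a component of $E$
that meets exactly one other component. Let $\cE\subset\cV$ index the
ends.

\begin{defn}
The resolution $\tX$ satisfies the {\itshape end curve condition} if
there are eigenfunctions $x_i$, $i\in\cE$, with
$$
 \di(x_i)=E_i^*+C_i ,
$$
where $C_i$ is a smooth curve germ crossing $E$ transversally at a
point $b_i\in E_i$ that lies on no other component of $E$.
\end{defn}

We need the following part of the theory of Neumann and Wahl
(\cite[Theorem 7.2]{NW1} and the End Curve Theorem \cite{NW2}; see
also \cite{B}).

\begin{thm}\label{t:ECT}
The minimal good resolution of a splice quotient satisfies the end
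curve condition. For any good resolution satisfying this condition,
the homomorphism
$$
 \C\{z_i;\ i\in\cE\}\to\cO_{X^u,o},\qquad z_i\mapsto x_i,
$$
is surjective, and $h\in H$ multiplies $x_i$ by
$\exp(2\pi\sqrt{-1}\,E_i^*\cdot h)$.
\end{thm}

When $X^u$ is given by splice diagram equations for $\Gamma$ and the
$x_i$ are its coordinates, the second sentence is part of the
definition of a splice quotient. The End Curve Theorem serves only to
allow other resolutions and other end curves.

Assume that $\tX$ satisfies the end curve condition. A
{\itshape monomial cycle} is a cycle $D=\sum_{i\in\cE}n_iE_i^*$ with
$n_i\in\Z_{\ge0}$. We attach to it the monomial $x^D=\prod x_i^{n_i}$
and the divisor
$$
 \widehat D=\di(x^D)=D+\sum_{i\in\cE}n_iC_i .
$$
The monomial $x^D$ is $H_1$-invariant exactly when $D\cdot h=0$ in
$\Q/\Z$ for all $h\in H_1$. These cycles $D$ form a semigroup
$\cM^{H_1}$. Let $\Mg$ be the set of its nonzero indecomposable
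elements. This set is finite, since $|H|E_i^*\in\cM^{H_1}$ forces
$n_i\le|H|$ for its members.

\begin{lem}\label{l:gen}
The monomials $x^D$ with $D\in\Mg$ generate $\m_1$.
\end{lem}

\begin{proof}
Write an element of $\m_1$ as a power series in the $x_i$ and average
it over $H_1$. Only nonconstant invariant monomials remain, and each
is an invariant monomial times some $x^D$ with $D\in\Mg$.
\end{proof}

\section{The multiplicity of abelian covers of splice quotients}
\label{s:mult}

Let $\tX$ be any good resolution of a splice quotient that satisfies
the end curve condition. We apply Section~\ref{s:np} to
$$
 \Delta=E+\sum_{i\in\cE}C_i,\qquad
 \cD=\{\widehat D\mid D\in\Mg\}.
$$
By Lemma~\ref{l:gen} and Proposition~\ref{p:mult}, the divisor
$Z=\gcd\cD$ is exceptional, so $Z=\gcd\Mg$. The double points of
$\Delta$ are those of $E$ together with the points $b_i$.

Let $\cB$ be the set of those $b_i$ that are base points of
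$\cO_{\tX}(C_i)$. (This line bundle is written
$\cO_{\tX}(-\sigma(E_i^*))$ in \cite{O}.) The next lemma is needed
only to recover the formula in Okuma's form.

\begin{lem}\label{l:free}
If $b_i\notin\cB$, then $\cD$ satisfies the GCD condition at $b_i$.
\end{lem}

\begin{proof}
By hypothesis there is a meromorphic function $\phi$ on $\tX$ such
that $\di(\phi)+C_i$ is effective and misses $b_i$. Choose
$D=\sum n_jE_j^*\in\Mg$ with $M_i(D)=M_i(Z)$, and consider the
meromorphic function $u=\phi^{n_i}x^D$ on $X_1$. Its power $u^d$
descends to $X$, and the divisor of $u^d$ on $\tX$ is at least $dD$
and equals $dZ$ near $b_i$. So $u\in\m_1$ by normality.
Lemma~\ref{l:gen} now gives a constant $c$ with
$|u|\le c\max_{D'\in\Mg}|x^{D'}|$ near $o$. Consequently the
functions $(x^{D'}/u)^d$ cannot all vanish at $b_i$. They are local
equations there of the divisors $d(\widehat{D'}-Z)$.
\end{proof}

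\begin{thm}\label{t:main}
With this notation the following hold.
\begin{enumerate}
\item We have
 \begin{equation}\label{e:main}
  \mult(X_1,o)=|H/H_1|\Bigl(-Z\cdot Z+2\sum_p a_p\Bigr).
 \end{equation}
 In particular, the weighted dual graph of $(X,o)$ and the subgroup
 $H_1$ determine $\mult(X_1,o)$.
\item Suppose that $\cB=\emptyset$. Let $\varphi\colon W\to\tX$ be a
 composite of point blowing-ups such that $\varphi^*\Mg$ satisfies
 the GCD condition everywhere, and put $Z_W=\gcd\varphi^*\Mg$. Then
 $$
  \mult(X_1,o)=-|H/H_1|\,Z_W\cdot Z_W .
 $$
\end{enumerate}
\end{thm}

\begin{proof}
(1) The formula is Proposition~\ref{p:mult} for the generators of
Lemma~\ref{l:gen}. The set $\Mg$ and the coefficients of the divisors
$\widehat D$ depend only on $\Gamma$ and $H_1$, and hence so do $Z$
and the $a_p$. By Theorem~\ref{t:ECT} we may take $\tX$ to be the
minimal good resolution.

(2) Near $b_i$, Lemma~\ref{l:free} provides $D\in\Mg$ with
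$\widehat D=D=Z$. This is locally the least element of both $\cD$ and
$\Mg$, and it remains least after pulling back. Near any other point
of $E$ we have $\widehat D=D$ for all $D$. Therefore $\varphi^*\cD$
has gcd $Z_W$ and satisfies the GCD condition everywhere.
Proposition~\ref{p:mult} applies to $W$ and $\varphi^{-1}(\Delta)$,
with all areas equal to zero.
\end{proof}

\begin{rem}\label{r:blow}
Blowing up a double point of $\Delta$ preserves the end curve
condition, with the same functions $x_i$. No blowing-up is required
for \eqref{e:main}, but it can be used in two ways.

(1) {\itshape To make $\cB$ empty.} Let $s,t$ be local equations of
$C_i,E_i$ at $b_i$. The base ideal of $\cO_{\tX}(C_i)$ contains $s$,
and it has no zeros outside $E$ because $\pi_*\cO_{\tX}(C_i)$ is
coherent. So it equals $(s,t^k)$ for some $k\ge0$. If $k>0$, blowing
up $b_i$ replaces $k$ by $k-1$. Thus exactly $k$ blowing-ups along
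$C_i$ remove the base point. The assertion of \cite[Lemma 5.3]{O}
amounts to $k\le1$.

(2) {\itshape To reach \eqref{e:okuma} from $\Gamma$ and $H_1$
alone.} Let $\tau$ be the blowing-up of a double point of $\Delta$
with $a_p>0$, and let $F$ be the new curve. The new gcd is
$\tau^*Z+\mu F$ with $\mu=\min_{D\in\cD}(\alpha_D+\beta_D)\ge1/d$.
So $-Z\cdot Z$ increases by $\mu^2\ge1/d^2$, while by \eqref{e:main}
it never exceeds $\mult(X_1,o)/d$. After finitely many such steps all
the areas vanish.
\end{rem}

For $H_1=\{0\}$ the right side of \eqref{e:main} can be evaluated in
closed form. The inequality used in the proof is a form of the
ultrametric property of resolution trees studied in \cite{GGP}.

\begin{cor}\label{c:uac}
For $i,j\in\cE$ put $\ell_{ij}=-E_i^*\cdot E_j^*=M_j(E_i^*)$. Then
$$
 \mult(X^u,o)=|H|\min_{i\ne j}\ell_{ij}.
$$
\end{cor}

\begin{proof}
Here $\cD=\{\di(x_k)\mid k\in\cE\}$. Choose $i\ne j$ attaining the
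minimum. Blowing up a double point of $\Delta$ does not change the
numbers $\ell$ attached to pairs of distinct ends. Every point of
indeterminacy of $(x_i/x_j)^{|H|}$ is such a double point, so we may
assume that there are none. Then, for $Y=\gcd\{E_i^*,E_j^*\}$, the
divisors $\di(x_i)-Y$ and $\di(x_j)-Y$ are disjoint. Expanding their
intersection number gives $\ell_{ij}+Y\cdot Y=0$. It is enough to
show that $E_k^*\ge Y$ for every other end $E_k$, for then $Z=Y$ and
all the $a_p$ vanish.

Let $E_c$ be the component for which $E_i,E_j,E_k$ lie in three
different connected components (branches) of $E-E_c$. Put
$A=\ell_{ij}E_k^*-\ell_{kj}E_i^*$, so that $M_j(A)=0$. Let $T$ be a
branch not containing $E_i$, and let $A_T$ be the part of $A$
supported on $T$. Then
$$
 A_T\cdot E_w=-\ell_{ij}\delta_{kw}-M_c(A)\,E_c\cdot E_w
 \qquad(E_w\subset T).
$$
Since $T$ is connected and negative definite, all entries of the
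inverse of its intersection matrix are negative. Taking
$T\supset E_j$, we see that $M_j(A)$ is a positive multiple of
$M_c(A)$, so $M_c(A)=0$. It follows that $A_T\ge0$ for every such
$T$. As $\ell_{kj}\ge\ell_{ij}>0$, we get $M_v(E_k^*)\ge M_v(E_i^*)$
for all $E_v$ outside the branch containing $E_i$. By symmetry,
$M_v(E_k^*)\ge M_v(E_j^*)$ outside the branch containing $E_j$.
Hence $E_k^*\ge Y$.
\end{proof}

\section{Examples}

In both examples $\tX$ is the minimal good resolution.

\begin{ex}\label{ex:B}
Let $X=\{x_1^3+x_2^4+x_3^{13}=0\}$. Here $H$ is trivial and the
multiplicity is $3$. The graph has a central $(-1)$-curve $E_0$ with
three branches: a $(-4)$-curve $E_2$, a $(-13)$-curve $E_3$, and a
chain $E_4,E_1$ of two $(-2)$-curves ending in $E_1$. The
coefficients of the dual cycles of the ends are
$$
\begin{array}{c|ccccc}
       & E_0 & E_1 & E_2 & E_3 & E_4\\ \hline
 E_1^* & 52 & 18 & 13 & 4 & 35\\
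 E_2^* & 39 & 13 & 10 & 3 & 26\\
 E_3^* & 12 & 4  & 3  & 1 & 8
\end{array}
$$
So $Z=E_3^*$ and $-Z\cdot Z=1$. The divisor $\di(x_3)$ agrees with
$Z$ near every double point except $b_3$. The Newton polygon at $b_3$
is spanned by $(3,0)$, $(2,0)$ and $(0,1)$, so $2a_{b_3}=2$, and
\eqref{e:main} gives $1+2=3$.

By Lemma~\ref{l:free} we have $b_3\in\cB$. Now blow up each point of
$\cB$ once, as prescribed in \cite{O}. On the curve over $b_i$ the
coefficient of $\di(x_j)$ is $M_i(E_j^*)+\delta_{ij}$. Hence $x_3$
still has the least order along every exceptional curve. The new set
$\Mg$ therefore satisfies the GCD condition, and its gcd is the dual
cycle of the curve over $b_3$, whose self-intersection number is
$-2$. So the right side of \eqref{e:okuma} is $2$ on this resolution.
In the notation of Remark~\ref{r:blow}(1) we have $k=2$ at $b_3$, and
a second blowing-up is required.
\end{ex}

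\begin{ex}
We take the graph of \cite[Example 6.3]{O}. It consists of a chain
$E_5,E_6,E_7,E_8$, two ends $E_1,E_2$ attached to $E_5$, and two
chains $E_9,E_3$ and $E_{10},E_4$ attached to $E_8$. The weights are
$E_1^2=E_5^2=-3$, $E_6^2=-4$, and $-2$ elsewhere; we have $|H|=60$.

Let $H_1=\{0\}$. The dual cycles listed in \cite{O} give
$Z=E_1^*-\frac3{10}E_1$ and $-Z\cdot Z=\frac7{100}$. The only nonzero
area occurs at $p=E_1\cap E_5$, where $N_p$ has vertices
$(\frac3{10},0)$ and $(0,\frac1{10})$. Thus
$$
 \mult(X^u,o)=60\Bigl(\frac7{100}+\frac3{100}\Bigr)=6,
$$
the value found in \cite{O} after three blowing-ups.
Corollary~\ref{c:uac} gives it directly as
$60\,\ell_{12}=60\cdot\frac1{10}$.

Next let $H_1$ be the subgroup of order $3$, which is generated by
the class of $20E_3^*$. Then
$\Mg=\{E_1^*,\,E_2^*,\,E_3^*+E_4^*,\,3E_3^*,\,3E_4^*\}$. The cycle
$Z$ and the Newton polygons are the same as before, so
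$\mult(X_1,o)=20\cdot\frac1{10}=2$.
\end{ex}

\end{document}
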